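# Optimal quantum equivalence testing in the conditional sampling model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the conditional sampling model, a tester may draw from a distribution restricted to any subset of its domain. Sardharwalla, Strelchuk and Jozsa (2017) defined a quantum version of this model, in which the subset may be in superposition. We show that testing whether two unknown distributions on $N$ elements are equal or $\varepsilon$-far takes
$$\Theta\left(\frac{\log\log N}{\sqrt\varepsilon}+\frac1\varepsilon\right)$$
such queries, with no hidden logarithmic factors.

To our knowledge, this is the first lower bound in the quantum model that grows with $N$. It shows that quantum queries help with the accuracy, but not with the domain size. The proof uses a compressed oracle to simulate each conditional query by two queries to an ordered search problem.

We also show that identity testing takes $\Theta(1/\varepsilon)$ queries. For distance estimation, we determine the coefficient of $\log\log N$ up to a factor of $\log(1/\varepsilon)$.

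## 1 Introduction

Equivalence testing asks whether two unknown distributions $\mu,\tau$ on $[N]$ are equal or more than $\varepsilon$ apart in total variation distance. For constant $\varepsilon$ it takes $\Theta(N^{2/3})$ ordinary samples [CDVV14], which is prohibitive on exponentially large domains.

The *conditional sampling model* [CFGM16, CRS15] avoids this cost by letting the tester restrict each sample to a set of its choice. Identity testing, in which one distribution is known, then has complexity independent of $N$ [CRS15, FJOPS15]. Equivalence testing does not [ACK18]. For constant $\varepsilon$, its complexity is at most $O(\log\log N)$ [FJOPS15, AFL25] and at least $\tilde\Omega(\log\log N)$ [CCK24].

Sardharwalla, Strelchuk and Jozsa [SSJ17] introduced the quantum conditional oracle, QCOND, and gave testers for both tasks. Their work left the quantum complexity of these tasks undetermined. In particular, known results did not exclude a quantum equivalence tester whose cost is independent of $N$.

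There are reasons to doubt that the classical bound survives. Its proofs follow a decision tree and keep a list of the elements seen so far, and a quantum algorithm has no such list. Superpositions over subsets are also powerful: one quantum OR query identifies a unique marked element, which classically takes $\log N$ queries (see [GK24]). In this work we settle the quantum complexity of both tasks.

### 1.1 Summary of our results

**Table of results.** In the table, $\tilde O$ hides logarithms of its argument. The testers of [SSJ17] condition only on pairs and on the whole domain. The other previous bounds are classical, and so hold for QCOND as well.

| Task | Previous upper bounds | This work |
|---|---|---|
| Equivalence | $\tilde O(\log^4N/\varepsilon^{14})$ [SSJ17]; $\tilde O(\log\log N/\varepsilon+1/\varepsilon^5)$ [AFL25] | $\Theta(\log\log N/\sqrt\varepsilon+1/\varepsilon)$ |
| Identity | $\tilde O(\log^3N/\varepsilon^3)$ [SSJ17]; $\tilde O(1/\varepsilon^2)$ [FJOPS15] | $\Theta(1/\varepsilon)$ |
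| Distance estimation | $\tilde O(\log\log N/\varepsilon^2+1/\varepsilon^7)$ [AFL25] | $\tilde\Theta(1/\varepsilon)\cdot\log\log N$ for large $N$ |

**Equivalence testing.** Our main result is tight in both parameters simultaneously.

**Theorem 1.1.** *For $N\ge4$ and $0<\varepsilon\le1/7$, distinguishing $\mu=\tau$ from $d_{\rm TV}(\mu,\tau)>\varepsilon$ has QCOND query complexity $\Theta(\log\log N/\sqrt\varepsilon+1/\varepsilon)$.*

**Identity testing.** The dependence on $N$ disappears when one distribution is known. Previously, a bound of $\tilde O(1/\varepsilon)$ was known for the uniform distribution [SSJ17].

**Theorem 1.2.** *For $0<\varepsilon\le1/7$, identity to any known distribution can be $\varepsilon$-tested with $O(1/\varepsilon)$ QCOND queries. Some known distribution requires $\Omega(1/\varepsilon)$ queries.*

**Distance estimation.** Estimating the distance raises the coefficient of $\log\log N$ quadratically.

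**Theorem 1.3.** *Estimating $d_{\rm TV}(\mu,\tau)$ within $\pm\varepsilon$ can be done with $O(\varepsilon^{-1}\log\varepsilon^{-1}\cdot\log\log N)+\mathrm{poly}(1/\varepsilon)$ QCOND queries. It requires $\Omega(\varepsilon^{-1}\log\log N)$ queries whenever $(\log N)^{-1/60}\le\varepsilon\le1/13$.*

We do not determine the additive term of Theorem 1.3, or whether its logarithmic factor is needed.

### 1.2 Related work

Falahatgar et al. [FJOPS15] introduced the approach of comparing a sampled element with a random set whose density is found by binary search. Adar, Fischer and Levi [AFL25] removed the triple-logarithmic overhead by running a noisy binary search on an expected conditional probability. Lemma 4.2 is a version of their search. We also use their mass estimator for the upper bound of Theorem 1.3.

Lemma 6.1 is a smoothed relative of the tail-discrepancy lemma of [FJOPS15]. Kamath [Kam26] recently used that lemma to settle non-adaptive equivalence testing up to logarithmic factors. Like him, we analyze the event that a given element is the heaviest in the query set, and we use Levin's work-investment strategy.

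Hard inputs with many mass levels at a hidden offset appear in [ACK18, CCK24]. A classical simulation of conditional samples by comparison queries appears in the mass estimation lower bound of [AFL25].

Gharibian and Kamminga [GK24] reduced ordered search to approximate counting with quantum OR queries. Those queries return one bit, whereas a conditional query returns an element that can be used in later queries. To handle this we use Zhandry's compressed oracle [Zha19], in its form for non-uniform distributions [CMSZ19]. Our adversary weights are those of Høyer, Neerbek and Shi [HNS02].

## 2 Overview

### 2.1 Technical overview

**The upper bound.** We draw $x$ from one of the two distributions, and form a set $S$ by adding every other element with probability $\alpha$. A suitable $\alpha$ is the reciprocal of the *effective rank* of $x$. This rank counts each heavier element as $1$ and each lighter element by its mass relative to $x$. Noisy binary search approximates it with $O(\log\log N)$ queries.

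The main structural fact is that
$$\mathbb E\,|\mu_S(x)-\tau_S(x)|=\Omega(d_{\rm TV}(\mu,\tau)),$$
with no logarithmic loss. It follows from a Hardy-type inequality. Roughly, a gap of size $\delta$ then occurs with probability $\varepsilon/\delta$ for some $\delta$. Two nested amplitude estimations detect it at cost $\sqrt{\delta/\varepsilon}\,(\log\log N+1/\delta)$. The two terms of Theorem 1.1 come from $\delta=1$ and $\delta=\varepsilon$.

**The lower bound.** Our distributions consist of a uniform background and many sparse random levels of increasing height. Every level has very little total mass. Relative to a query set, each level is therefore of one of two kinds. Either its elements each have a tiny share of the set's mass, or the set is unlikely to contain any of them unless they were found earlier.

For the first kind, a sample is only weakly correlated with the hidden input. We show that this allows the input to be removed from a compressed oracle, leaving only a database of samples. For the second kind, it suffices to consult that database.

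The levels form about $1/\varepsilon$ blocks, each located at a hidden scale. The resulting simulator only needs to compare the size of the query set with the scale of one block. Testing equivalence thus becomes an OR of about $1/\varepsilon$ ordered search problems, each of length $\sqrt{\log N}$.

### 2.2 Organization of the paper

Section 3 defines the model and collects standard tools. Section 4 presents the tester and derives its correctness from three lemmas, which are proved in Sections 5 and 6. Section 7 gives the other upper bounds. Section 8 proves all the lower bounds.

## 3 Preliminaries

### 3.1 Oracles and tasks

Logarithms are in base $2$, except for $\ln$. We write $\nu_S$ for the distribution $\nu$ conditioned on $S$.

**Definition 3.1 (QCOND [SSJ17]).** A *table* for a distribution $\nu$ is a map $O_\nu:2^{[N]}\times[T]\to[N]$ with the following property. Whenever $\nu(S)>0$, the value $O_\nu(S,t)$ at a uniform $t\in[T]$ has distribution $\nu_S$. Rows with $\nu(S)=0$ are arbitrary. A *query* is the unitary
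$$|S,t,y\rangle\mapsto|S,t,y+O_\nu(S,t)\bmod N\rangle.$$

Inverse and controlled queries are allowed. An algorithm knows $T$, and must succeed with probability at least $2/3$ for every $T$ and all tables of its inputs. We count queries only. A classical conditional sample costs one query.

### 3.2 Paper-specific notation

Let $\nu[S,x]=\Pr_t[O_\nu(S,t)=x]$, which equals $\nu_S(x)$ when $\nu(S)>0$. The random set $S_{x,\alpha}$ contains $x$, and contains every other element independently with probability $\alpha$. The *rate* $\alpha$ is *dyadic* if it is $2^{-j}$ for an integer $j\ge0$. The *gap* and the *expected gap* are
$$\Delta(S,x)=|\mu[S,x]-\tau[S,x]|,\qquad \Delta_x(\alpha)=\mathbb E\,\Delta(S_{x,\alpha},x).$$

For a nonnegative measure $\nu$, the *effective rank* of $x$ is
$$n_\nu(x)=1+\sum_{y\ne x}\min\{1,\nu(y)/\nu(x)\}\in[1,N],$$
where $0/0=0$ and $a/0=\infty$ for $a>0$. Put $\lambda=\mu+\tau$. Let $\alpha_x$ be the dyadic rate with $1/4<\alpha_xn_\lambda(x)\le1/2$.

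### 3.3 Technical lemmas

**Lemma 3.2 (Noisy binary search [KK07]).** *Suppose that we can toss coins with heads probabilities $p_0\le\dots\le p_J$, where $J\ge2$. Set $p_{-1}=0$ and $p_{J+1}=1$. Then $O(\log J)$ tosses suffice to find, with probability at least $1/2$, an index $j$ with $p_{j-1}\le2/3$ and $p_j\ge1/3$.*

**Lemma 3.3 (Amplitude estimation [BHMT02]).** *Suppose that a unitary procedure raises a flag with probability $p$. For $M\ge1$ and $\delta\le1/2$, we can estimate $p$ within $\sqrt p/M+1/M^2$, with failure probability at most $\delta$, using $O(M\log\delta^{-1})$ calls to the procedure and its inverse.*

We apply this lemma to procedures that use randomness and measurements by purifying them.

**Lemma 3.4 (Hybrid argument [BBBV97]; see also [BM26]).** *Consider the acceptance probability of a $q$-query algorithm on two oracles $O,O'$.*

1. *If $O$ is fixed and $\Pr[O'(u)\ne O(u)]\le\delta$ for every $u$, the probabilities differ by at most $4q\sqrt\delta$.*
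2. *If both oracles have independent random entries, and corresponding entries are $\delta$-close in total variation, the probabilities differ by at most $8q\sqrt\delta$.*

*Proof.* For the first part, let $\psi_t$ be the state before query $t$ in the run on $O$. Let $\Pi$ project onto the addresses where the oracles differ. The final states are within $2\sum_t\|\Pi\psi_t\|$ of each other, and $\mathbb E\|\Pi\psi_t\|^2\le\delta$. Acceptance probabilities differ by at most twice the distance between the states.

For the second part, write the two laws of each entry as mixtures with a common component of weight $1-\delta$. Compare both oracles with one drawn from the common components. ∎

**Lemma 3.5 (Spectral adversary bound [BSS03, SS06]).** *Let $X_0,X_1$ be disjoint sets of strings, and let $\Gamma\ne0$ be a nonnegative matrix indexed by $X_0\times X_1$. Obtain $\Gamma_i$ by zeroing the entries whose two strings agree at position $i$. Distinguishing $X_0$ from $X_1$ with probability at least $0.6$ takes $\Omega(\|\Gamma\|/\max_i\|\Gamma_i\|)$ quantum queries.*

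## 4 Our algorithm

**Theorem 4.1.** *Algorithm 2 tests equivalence with $O(\log\log N/\sqrt\varepsilon+1/\varepsilon)$ queries.*

The proof rests on three lemmas. The first approximates an effective rank.

**Lemma 4.2.** *Given $x$ with $\nu(x)>0$, we can use $O(\log\log N)$ conditional samples from $\nu$ to output a power of two $\hat n$ that lies in $[n_\nu(x)/4,\,6n_\nu(x)]$ with probability at least $1/2$.*

The second shows that the rank in one distribution is enough, although $\alpha_x$ depends on both.

**Lemma 4.3.** *Let $\nu\in\{\mu,\tau\}$ and $\nu(x)>0$. There is a dyadic rate $\alpha$ with $2^{-9}\le\alpha n_\nu(x)\le2^9$ and $\Delta_x(\alpha)\ge\Delta_x(\alpha_x)/2$.*

The third relates the gaps to the distance.

**Lemma 4.4.** $\sum_x\lambda(x)\Delta_x(\alpha_x)\ge d_{\rm TV}(\mu,\tau)/1792$.

> **Algorithm 1: Draw-pair**
> 1. Choose $\nu\in\{\mu,\tau\}$ uniformly and draw $x\sim\nu$.
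> 2. Compute $\hat n$ using Lemma 4.2.
> 3. Choose an integer $i\in[-12,12]$ uniformly and set $\alpha=\min\{1,2^i/\hat n\}$.
> 4. Draw $S=S_{x,\alpha}$ and return $(S,x)$.

Set $H=\lceil\log(2\cdot10^6/\varepsilon)\rceil$ and $\rho_j=2^{j-H-4}\max\{2^{-j/2},2^{(j-H)/2}\}$.

> **Algorithm 2: Equivalence-test**
>
> For $j=1,\dots,H$:
> 1. Define the following procedure $\mathsf B_j$. Run Draw-pair. Estimate $\mu[S,x]$ and $\tau[S,x]$ within $2^{-j-2}$ using Lemma 3.3, with total failure probability $\rho_j/100$. Raise a flag if the estimates differ by more than $2^{-j-1}$.
> 2. Estimate the flag probability of $\mathsf B_j$ using Lemma 3.3, with $M=\lceil10/\sqrt{\rho_j}\rceil$ and failure probability $2^{-\min\{j,H-j\}}/10$.
> 3. Reject if this estimate exceeds $\rho_j/4$.
>
> Accept if no round rejects.

*Proof of Theorem 4.1.* The failure probabilities in Step 2 sum to less than $1/3$. Assume that none of these estimates fails.

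If $\mu=\tau$, then $\mu(S)\ge\mu(x)>0$, so the gap is always zero. Each flag probability is at most $\rho_j/100$, and the tester accepts.

Now suppose that $d_{\rm TV}(\mu,\tau)>\varepsilon$. Given $\nu$ and $x$, Draw-pair picks the rate of Lemma 4.3 with probability at least $\frac12\cdot\frac1{25}$. Its output therefore satisfies
$$\mathbb E\,\Delta(S,x)\ge\frac1{200}\sum_x\lambda(x)\Delta_x(\alpha_x)\ge10^{-6}\varepsilon\ge2^{1-H}.\tag{1}$$
Let $P_j=\Pr[\Delta(S,x)>2^{-j}]$. Since $\Delta\le2^{-H}+\sum_{j=1}^H2^{1-j}\mathbf 1[\Delta>2^{-j}]$, we have $\sum_j2^{1-j}P_j\ge2^{-H}$. On the other hand,
$$\sum_j2^{1-j}\rho_j\le2^{-H-3}\sum_j\left(2^{-j/2}+2^{(j-H)/2}\right)<2^{-H}.$$
Hence $P_j\ge\rho_j$ for some $j$. That procedure raises its flag with probability at least $\rho_j/2$, and the tester rejects.

It remains to count queries. Let $K=O(\log\log N)$ be the cost of Draw-pair. One call to $\mathsf B_j$ costs $O(K+2^j(1+H-j))$. Round $j$ makes $O(\rho_j^{-1/2}(1+\min\{j,H-j\}))$ calls, and
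$$\rho_j^{-1/2}\le4\min\{2^{H/2-j/4},\,2^{3(H-j)/4}\}.$$
Up to a constant factor, the total is at most
$$K2^{H/2}\sum_j(1+j)2^{-j/4}+2^H\sum_j(1+H-j)^22^{-(H-j)/4}=O(K/\sqrt\varepsilon+1/\varepsilon).\quad∎$$

## 5 Finding the rate

Fix $x$ and put $f_\nu(\alpha)=\mathbb E\,\nu[S_{x,\alpha},x]$.

**Lemma 5.1.** *Let $n=n_\nu(x)$. Then $f_\nu(\alpha)\le1/(\alpha(n-1))$. If $\nu(x)>0$, then $f_\nu$ is non-increasing and $f_\nu(\alpha)\ge1-\alpha(n-1)$.*

*Proof.* Let $r_y=\min\{1,\nu(y)/\nu(x)\}$ and $W=\sum_{y\in S\setminus\{x\}}r_y$, so that $\mathbb EW=\alpha(n-1)$.

If $\nu(x)>0$, then $1-W\le\nu_S(x)\le1/(1+W)$, and $\nu_S(x)$ can only decrease when $S$ grows. This gives the second assertion. The bound $\nu[S,x]\le1/(1+W)$ also holds when $\nu(x)=0$, since then $W>0$ implies $\nu[S,x]=0$.

Finally, $1-s^r\ge r(1-s)$ for $r,s\in(0,1]$. Thus
$$\mathbb E\frac1{1+W}=\int_0^1\mathbb E\,s^W\,ds\le\int_0^1e^{-\alpha(n-1)(1-s)}\,ds\le\frac1{\alpha(n-1)}.\quad∎$$

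*Proof of Lemma 4.2.* Let $n=n_\nu(x)$ and $J=\lceil\log N\rceil+2$. One conditional sample simulates a coin with heads probability $p_j=f_\nu(2^{-j})$. These probabilities are non-decreasing, and $p_J\ge3/4$. Apply Lemma 3.2 and output $\hat n=2^j$.

Suppose that the search succeeds, so $j\le J$. From $p_j\ge1/3$ we get $n-1\le3\cdot2^j$, and hence $\hat n\ge n/4$. If $j\ge1$, then $p_{j-1}\le2/3$ gives $2^{1-j}(n-1)\ge1/3$, and hence $\hat n\le6n$. This last bound is trivial for $j=0$. ∎

*Proof of Lemma 4.3.* Let $\nu'$ be the other distribution, and put $n=n_\nu(x)$ and $n'=n_{\nu'}(x)$.

*Case I: $n'>64n$.* Choose a dyadic $\alpha\in(1/(8n),1/(4n)]$. Lemma 5.1 gives $f_\nu(\alpha)\ge3/4$ and $f_{\nu'}(\alpha)\le1/4$. Hence $\Delta_x(\alpha)\ge1/2$, which suffices.

*Case II: $n>64n'$ and $\nu'(x)>0$.* Choose a dyadic $\alpha\in(8/n,16/n]$. Now $f_\nu(\alpha)\le1/4$ and $f_{\nu'}(\alpha)\ge3/4$, and again $\Delta_x(\alpha)\ge1/2$.

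*Case III: neither of the above.* Comparing the sums term by term gives $n_\lambda(x)\le n+n'\le65n$. It also shows that $n_\lambda(x)$ is at least half the rank of $x$ in whichever distribution gives $x$ more mass. If that is $\nu'$, then $\nu'(x)>0$ and so $n'\ge n/64$. Either way, $n_\lambda(x)\ge n/128$. We may therefore take $\alpha=\alpha_x$. ∎

## 6 The expected gap

We now prove Lemma 4.4. Discard the elements with $\lambda(x)=0$, and number the others so that $\lambda_1\ge\lambda_2\ge\dots>0$. Define
$$g_i=\frac{\mu_i-\tau_i}{\lambda_i},\qquad n_i=n_\lambda(i),\qquad G_i=\lambda_in_i=\sum_j\min\{\lambda_i,\lambda_j\}.$$
Then $\sum_i\lambda_ig_i=0$ and $\sum_i\lambda_i|g_i|=2d_{\rm TV}(\mu,\tau)$. The sequence $n_i$ is non-decreasing, and $n_i\ge i$.

### 6.1 Two inequalities

The first inequality says that $g$ is small if it is close to certain weighted averages of itself.

**Lemma 6.1.** *Let $M_i=\sum_j\min\{\lambda_i,\lambda_j\}g_j$, $\bar g_i=M_i/G_i$ and $e_i=g_i-\bar g_i$. Then $\sum_i\lambda_i|g_i|\le2\sum_i\lambda_i|e_i|$.*

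*Proof.* Put $\delta_i=\lambda_i-\lambda_{i+1}$, $s_i=\sum_{j\le i}g_j$ and $F_i=\sum_{j>i}\lambda_j$. We have
$$G_i=i\lambda_i+F_i,\qquad G_{i+1}=G_i-i\delta_i,\qquad M_{i+1}=M_i-s_i\delta_i.$$
Let $B_i=s_iG_i-iM_i$. The last two identities show that $B_i=s_iG_{i+1}-iM_{i+1}$ as well. Hence $B_{i+1}=B_i+G_{i+1}e_{i+1}$. Since $B_1=G_1e_1$, we get $B_i=\sum_{j\le i}G_je_j$.

The same identities give
$$\bar g_i-\bar g_{i+1}=\frac{\delta_iB_i}{G_iG_{i+1}},\qquad\frac1{n_i}-\frac1{n_{i+1}}=\frac{\delta_iF_i}{G_iG_{i+1}}.$$
Since $\bar g_1=0$, it follows that
$$\sum_k\lambda_k|\bar g_k|\le\sum_iF_i|\bar g_i-\bar g_{i+1}|=\sum_i|B_i|\left(\frac1{n_i}-\frac1{n_{i+1}}\right)\le\sum_j\frac{G_j|e_j|}{n_j}=\sum_j\lambda_j|e_j|.$$
The lemma follows from $|g_k|\le|\bar g_k|+|e_k|$. ∎

The second inequality limits the cancellation in a sparse random sum.

**Lemma 6.2.** *Let $Z=\sum_ja_j\xi_j$, where the $\xi_j$ are independent Bernoulli variables with mean $\alpha\le1/2$. If $b_j\in[0,1]$ and $\alpha\sum_jb_j^2\le1$, then $\alpha\sum_jb_j|a_j|\le6\,\mathbb E|Z|$.*

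*Proof.* Subtracting an independent copy of $Z$ gives $2\,\mathbb E|Z|\ge\mathbb E|\sum_ja_j\sigma_j\zeta_j|$. Here the $\sigma_j$ are uniform signs, the $\zeta_j$ are Bernoulli with mean $2\alpha(1-\alpha)\in[\alpha,2\alpha]$, and all are independent.

Let $B=\sum_jb_j^2\zeta_j$. Khintchine's inequality and Cauchy–Schwarz give
$$2\,\mathbb E|Z|\ge\frac1{\sqrt3}\,\mathbb E\Big(\sum_ja_j^2\zeta_j\Big)^{1/2}\ge\frac1{\sqrt3}\sum_j|a_j|\,\mathbb E\frac{b_j\zeta_j}{\sqrt B}.$$
We have $\mathbb E[B\mid\zeta_j=1]\le3$. By Jensen's inequality, the right side is at least $\frac\alpha3\sum_jb_j|a_j|$. ∎

### 6.2 Proof of Lemma 4.4

For $j>i$, let $a_{ij}=\lambda_j(g_i-g_j)$. Let $Z_i=\sum_{j>i}a_{ij}\xi_j$, where $\xi_j$ indicates whether $j\in S_{i,\alpha_i}$.

**From the distance to $Z_i$.** We have $\lambda_ie_i=\frac1{n_i}\sum_j\min\{\lambda_i,\lambda_j\}(g_i-g_j)$. Split this sum at $j=i$, and assign each term with $j<i$ to its smaller index. This gives
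$$\sum_i\lambda_i|e_i|\le\sum_i\left(\frac1{n_i}\Big|\sum_{j>i}a_{ij}\Big|+\sum_{j>i}\frac{|a_{ij}|}{n_j}\right).$$
The first term in parentheses is at most $4|\mathbb EZ_i|$.

For the second, take $b_j=n_i/n_j\le\min\{1,n_i/j\}$. Then $\sum_{j>i}b_j^2\le2n_i\le1/\alpha_i$, so Lemma 6.2 bounds this term by $24\,\mathbb E|Z_i|$. Lemma 6.1 now yields
$$d_{\rm TV}(\mu,\tau)\le28\sum_i\mathbb E|Z_i|.\tag{2}$$

**From $Z_i$ to the gap.** Fix $i$, and write $S=S_{i,\alpha_i}$, $Z=Z_i$, $r_j=\lambda_j/\lambda_i$ and $W=\sum_{j>i}r_j\xi_j$. With probability at least $1/2$, independently of $(Z,W)$, the set $S$ contains no $j<i$. On this event,
$$\lambda(S)=\lambda_i(1+W),\qquad\mu_i\tau(S)-\tau_i\mu(S)=\lambda_iZ/2.$$
If $Z\ne0$, the second identity forces $\mu(S),\tau(S)>0$, and so $\Delta(S,i)=\lambda_i|Z|/(2\mu(S)\tau(S))$. Using $\mu(S)\tau(S)\le\lambda(S)^2/4$, we obtain
$$\lambda_i\Delta_i(\alpha_i)\ge\mathbb E\frac{|Z|}{(1+W)^2}.\tag{3}$$

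Let $Z^{(j)}$ be $Z$ without its $j$th term. Conditioning on $\xi_j=0$ shows that $\mathbb E|Z^{(j)}|\le2\,\mathbb E|Z|$. Also $\alpha_i\sum_{j>i}r_j\le1/2$. Lemma 6.2 with $b_j=r_j$ therefore gives
$$\mathbb E[|Z|W]=\alpha_i\sum_{j>i}r_j\,\mathbb E|Z^{(j)}+a_{ij}|\le7\,\mathbb E|Z|.$$
Apply Jensen's inequality under the probability measure weighted by $|Z|$. It shows that the right side of (3) is at least $\mathbb E|Z|/64$. Together with (2), this proves the lemma. ∎

## 7 Applications

### 7.1 Identity testing

*Proof of the upper bound in Theorem 1.2.* Let $\mu$ be known, so that its conditional probabilities are free. Modify Draw-pair as follows. If the drawn $x$ has $\mu(x)>0$, use $\hat n=2^{\lceil\log n_\mu(x)\rceil}$, whichever distribution $x$ came from. If $\mu(x)=0$, declare the gap to be $1$ and let $\mathsf B_j$ raise its flag. The latter case cannot occur when $\mu=\tau$.

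Inequality (1) still holds, by Lemma 4.3 with $\nu=\mu$. The proof of Theorem 4.1 now applies with $K=1$. ∎

### 7.2 Distance estimation

We use the mass estimator of [AFL25]. Call $x$ *exceptional for $\nu$* if $\Pr_{y\sim\nu}[\nu(y)\le\nu(x)]<\varepsilon$. For every $x$, the estimator uses $O(\log\log N)+\mathrm{poly}(1/\varepsilon)$ conditional samples in expectation, and never conditions on a null set. With probability at least $2/3$, it returns a value in $(1\pm\varepsilon)\nu(x)$ or, only if $x$ is exceptional, a symbol that we read as $0$.

*Proof of the upper bound in Theorem 1.3.* Truncate the estimator at ten times its expected cost bound, and take the median of $O(\log\varepsilon^{-1})$ runs. With probability at least $1-\varepsilon$, the result $\hat\nu$ lies in $(1\pm\varepsilon)\nu(x)$, or in $[0,(1+\varepsilon)\nu(x)]$ if $x$ is exceptional.

Draw $x\sim\mu$ and raise a flag with probability $\max\{0,1-\hat\tau/\hat\mu\}$, taken to be $0$ if $\hat\mu=0$. Recall that
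$$d_{\rm TV}(\mu,\tau)=\mathbb E_{x\sim\mu}\max\{0,1-\tau(x)/\mu(x)\}.$$
An element exceptional for $\mu$ contributes an error of at most $\mu(x)$. Apart from failures of the estimator, any other element exceptional for $\tau$ contributes $O(\tau(x))$. Each exceptional set has mass below $\varepsilon$ in its own distribution. The flag probability is therefore $d_{\rm TV}(\mu,\tau)\pm O(\varepsilon)$.

Apply Lemma 3.3 with $M=O(1/\varepsilon)$, and rescale $\varepsilon$. ∎

## 8 Lower bounds

In Subsections 8.1–8.3, $N$ is large, and $m$ and $q$ are positive integers at most $(\log N)^{1/50}$. All asymptotic bounds are uniform in the other parameters. Set
$$R=\lfloor(\log N)^{1/6}\rfloor,\qquad L=\lfloor\sqrt{\log N}\rfloor,\qquad w=\frac1{3mR^2}.$$
Note that $qR^{-1/8}=o(1)$.

### 8.1 The hard inputs

**Cells and levels.** For $b\in[m]$ and $j\in[L]$, let $c(b,j)=(b-1)L+j-1$. The *cell* $(b,j)$ is the range of set sizes
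$$\left[R^{c(b,j)(R^2+1)},\ R^{(c(b,j)+1)(R^2+1)}\right).$$
Fix $k\in[L]^m$ and $z\in\{0,1\}^m$. Define a string $Y(k,z)$, indexed by cells, whose symbol at $(b,j)$ is "$<$" if $j<k_b$, "$>$" if $j>k_b$, and $z_b$ if $j=k_b$.

A *level* is a pair $\ell=(b,i)\in[m]\times[R^2]$, and $b$ is its *block*. Its *height* is
$$h_\ell=R^{c(b,k_b)(R^2+1)+i}.$$
In lexicographic order, consecutive heights increase by a factor of at least $R$. All heights lie in $[R,\sqrt N]$, because $mL(R^2+1)\log R=o(\log N)$.

For a nonempty set $S$, call a level *light* if $h_\ell\le|S|/R$, and *heavy* otherwise. A heavy level is *dominant* if $h_\ell>R|S|$. The construction ensures the following.

**Observation 8.1.** *If $|S|$ lies after the cell $(b,k_b)$, all levels of block $b$ are light. If it lies before that cell, they are all dominant.*

**Atoms.** Every $y\in[N]$ carries a *base atom* of weight $1$, which is always present and counts as light. For every level $\ell=(b,i)$ and every $s\in\{1,2\}$, it also carries an atom that is present with probability $w/h_\ell$. These events are all independent, and $\theta$ denotes their joint outcome.

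The $\mu$-weight of such an atom is $sh_\ell$. Its $\tau$-weight is $sh_\ell$ if $z_b=0$, and $(3-s)h_\ell$ if $z_b=1$. For $\nu\in\{\mu,\tau\}$, let $\bar\nu(y)$ be the total $\nu$-weight of the atoms present at $y$. The distribution $\nu$ is the normalization of $\bar\nu$.

**Lemma 8.2.** *If $z=0$, then $\mu=\tau$. In general, $d_{\rm TV}(\mu,\tau)=|z|/(6m)\pm o(1/m)$ with probability $1-o(1)$.*

*Proof.* The first assertion is immediate. For the second, note that $1\le\bar\nu(y)\le7\sqrt N$ and $\mathbb E\,\bar\nu(y)=1+3wmR^2=2$.

The difference $|\bar\mu(y)-\bar\tau(y)|$ is at most the sum of the heights of the present atoms at $y$ in blocks with $z_b=1$. Equality holds when $y$ has at most one non-base atom present. Given that one atom is present, the probability that another is present at $y$ is $O(R^{-3})$. Hence
$$\mathbb E|\bar\mu(y)-\bar\tau(y)|=\frac{2|z|}{3m}\left(1-O(R^{-3})\right).$$
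Each of the sums $\sum_y\bar\mu(y)$, $\sum_y\bar\tau(y)$ and $\sum_y|\bar\mu(y)-\bar\tau(y)|$ has independent terms and variance $O(N^{3/2})$. By Chebyshev's inequality, all three are within $N^{4/5}$ of their means with probability $1-o(1)$. Normalizing proves the lemma, since $R^{-3}=o(1/m)$. ∎

The total weights are integers bounded by $N^2$, so tables of length $T=(N^2)!$ always exist. In the *real experiment*, we draw $\theta$ and then independent uniformly random tables for $\mu$ and $\tau$. We fix the irrelevant rows of the empty set to a constant. The next two subsections prove the following reduction.

**Lemma 8.3 (Simulation).** *For every $q$-query QCOND algorithm there is a $2q$-query quantum algorithm with this property: for all $k,z$, its acceptance probability on $Y(k,z)$ is within $o(1)$ of that of the original algorithm in the real experiment.*

### 8.2 Simplifying the tables

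We regard the two tables as one oracle with *addresses* $u=(\nu,S,t)$.

**Records.** A *record* at $u$ has the form $(y,0)$ or $(y,\ell,s)$, with $y\in S$. The first form names the base atom at $y$. The second names the level-$\ell$ atom at $y$ whose $\nu$-weight is $sh_\ell$. This convention makes the law $Q_u$ below independent of $z$.

For a record $a$, let $\xi_a$ indicate that its atom is present, and let $p_a=\mathbb E\xi_a$. If $\Lambda$ levels are light for $S$, the expected light weight in $S$ is
$$W_S=|S|(1+3w\Lambda)\in[|S|,2|S|].$$
Define a distribution on records by
$$Q_u(y,0)=\frac1{W_S},\qquad Q_u(y,\ell,s)=\frac{sw}{W_S}\cdot\mathbf 1[\ell\text{ is light}].$$
For a light atom, $Q_u(a)/p_a$ is its weight divided by $W_S$. In particular,
$$Q_u(a)/p_a\le2/R\quad\text{for every non-base record }a.\tag{4}$$
Set
$$Z=\sum_a\frac{\xi_aQ_u(a)}{p_a},\qquad P_{\theta,u}(a)=\frac{\xi_aQ_u(a)}{p_aZ}.$$
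The actual light weight in $S$ is $W_SZ$, and the base atoms ensure that $Z\ge1/2$. The distribution $P_{\theta,u}$ picks a present light atom in $S$ with probability proportional to its weight.

**The short rule.** This rule takes a number $\omega\in[0,1]$ and a set of heavy atoms in $S$ with distinct levels. If the set is empty, it selects nothing. Otherwise, consider the atom of highest level, and let $v$ be its $\nu$-weight. Select it if its level is dominant or if $\omega<v/(v+W_S)$. In the remaining case, select nothing.

Call $(\theta,u)$ *regular* if $|Z-1|\le R^{-1/4}$ and the present heavy atoms in $S$ have distinct levels.

**The modified oracle.** Given $\theta$, draw $F(u)\sim P_{\theta,u}$ and a uniform $\omega_u\in[0,1]$, independently for all addresses.

- If $(\theta,u)$ is regular, apply the short rule to $\omega_u$ and the present heavy atoms in $S$.
- Otherwise, use $\omega_u$ to select at most one present heavy atom in $S$, each with probability equal to its share of $\bar\nu(S)$.

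The entry at $u$ is the location of the selected atom, or the location of $F(u)$ if none is selected.

**Lemma 8.4.** *For every $\theta$, replacing the real tables by the modified oracle changes the acceptance probability by $O(qR^{-1/8})$.*

*Proof.* We first pass to independent entries with laws $\nu_S$. For each row, independently draw multinomial counts $(t_y)$ for $T$ samples from $\nu_S$. For each $y$ with $t_y<T\nu_S(y)$, erase $T\nu_S(y)-t_y$ uniformly chosen occurrences of $y$. Fill the erased positions with the missing symbols in random order.

By symmetry, the new row is uniform given its counts, so its entries are independent samples from $\nu_S$. Given the original tables, an entry holding $y$ changes with probability at most
$$\frac{\mathbb E|t_y-T\nu_S(y)|}{T\nu_S(y)}\le\frac1{\sqrt{T\nu_S(y)}}\le\frac N{\sqrt T}.$$
By Lemma 3.4(1), the effect is negligible.

Next we compare entry laws. At an irregular address, the modified entry has law exactly $\nu_S$. At a regular address, the short rule makes three approximations.

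- It ignores the lower heavy atoms, whose total weight is at most $4v/R$.
- It replaces the light weight $W_SZ$ by $W_S$.
- If the top level is dominant, it ignores the light weight, which is then at most $4|S|\le4v/R$.

The entry is thus $O(R^{-1/4})$-close to $\nu_S$. Apply Lemma 3.4(2). ∎

The following bounds remain valid after a few atoms have been revealed.

**Lemma 8.5.** *Condition $\theta$ on the presence of at most $q+1$ specified atoms, called planted. For every address, $\mathbb E(Z-1)^2\le3/R$. Moreover, an unplanted heavy atom in $S$ is present with probability at most $2/R$.*

*Proof.* The indicators remain independent. By (4), $|\mathbb EZ-1|\le2(q+1)/R$ and $\operatorname{Var}Z\le2/R$. The first bound follows because $q^2=o(R)$.

Since the heights grow geometrically, the expected number of present unplanted heavy atoms is at most
$$\sum_{\ell\text{ heavy}}\frac{2|S|w}{h_\ell}\le4wR\le\frac2R.\quad∎$$

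### 8.3 The simulator

Fix all the numbers $\omega_u$, which are independent of $\theta$. The bounds below hold for every choice, and the simulator draws these numbers itself.

**Purifying the modified oracle.** Keep $\theta$ in a register initialized to $\sum_\theta\sqrt{\Pr[\theta]}\,|\theta\rangle$. For each address $u$, keep a register holding either a record or a symbol $\bot$, initialized to $\bot$. Define
$$v_{\theta,u}=|\bot\rangle-\sum_a\sqrt{P_{\theta,u}(a)}\,|a\rangle.$$
Let $C_u$ apply the reflection $I-v_{\theta,u}v_{\theta,u}^*$ to register $u$, controlled on $\theta$. It exchanges $|\bot\rangle$ with $\sum_a\sqrt{P_{\theta,u}(a)}\,|a\rangle$.

Let $U_u$ perform the query to the modified oracle, reading $\theta$ from its register and $F(u)$ from register $u$. If that register holds $\bot$, it uses a fixed location in place of $F(u)$. Inverse and controlled queries change only how the entry is added to the answer register.

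Answering address $u$ by $C_uU_uC_u$ reproduces the modified oracle exactly. To see this, conjugate the whole computation by $\prod_uC_u$. The initial state becomes the purification of the law of $(\theta,F)$. The query becomes $U_u$, which is diagonal in $(\theta,F)$.

**Removing $\theta$.** A *database* $D$ assigns a record or $\bot$ to every address. It is *admissible* if its non-base records have distinct levels. The simulator keeps only a superposition of admissible databases, starting with the empty one. It answers address $u$ by $\tilde C_u\tilde U_u\tilde C_u$, defined as follows.

Fix the contents $D'$ of the addresses other than $u$. A record at $u$ is *allowed* if adding it to $D'$ preserves admissibility. Base records are always allowed. Let $Q'$ be $Q_u$ conditioned on being allowed. On the span of $\bot$ and the allowed records, define
$$\tilde C_u=I-\tilde v\tilde v^*,\qquad\tilde v=|\bot\rangle-\sum_a\sqrt{Q'(a)}\,|a\rangle.$$
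The operator $\tilde U_u$ acts like $U_u$, except that it always uses the short rule. It applies that rule to the heavy atoms in $S$ that are named anywhere in the database.

To compare the two processes, let $\phi_D$ be the vector of square roots of the probabilities of $\theta$, conditioned on the presence of all atoms named in $D$. Define the isometry
$$V|D\rangle=\phi_D\otimes|D\rangle.$$

**Lemma 8.6.** *On the span of admissible databases with at most $q$ records outside $u$,*
$$\|U_uV-V\tilde U_u\|=O(R^{-1/4}),\qquad\|C_uV-V\tilde C_u\|=O(R^{-1/4}).$$

*Proof.* **The first bound.** Both sides preserve $D$, so we may fix it. The two rules agree if $|Z-1|\le R^{-1/4}$ and no unplanted heavy atom in $S$ is present. By Lemma 8.5 and Markov's inequality, this fails with probability at most $3R^{-1/2}+2/R$ under the law of $\phi_D$. The norm is at most twice the square root of that probability.

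**The second bound.** Both sides preserve $D'$, so we may fix it and write $\phi=\phi_{D'}$. Expectations below are with respect to the probabilities $\phi(\theta)^2$. Define $A|\theta\rangle=|\theta\rangle\otimes v_{\theta,u}$. Then $A^*A=2I$ and $C_u=I-AA^*$. We first show that
$$\|A^*V-\phi\tilde v^*\|\le\delta:=4/\sqrt R.\tag{5}$$

Take a unit vector $c=c_\bot|\bot\rangle+\sum_ac_a|a\rangle$, where $a$ ranges over allowed records. An allowed non-base record names an unplanted atom. So for every allowed $a$, adding it to $D'$ multiplies $\phi(\theta)$ by $\xi_a/\sqrt{p_a}$. It follows that the $\theta$-coordinate of $A^*Vc$ is
$$\phi(\theta)\left(c_\bot-\frac X{\sqrt Z}\right),\qquad\text{where }X=\sum_ac_a\sqrt{Q_u(a)}\,\frac{\xi_a}{p_a}.$$
We have $\mathbb EX=\sum_ac_a\sqrt{Q_u(a)}$, so $|\mathbb EX|\le1$. Independence and (4) give $\mathbb E|X-\mathbb EX|^2\le2/R$. Since $Z\ge1/2$,
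$$\left|\frac X{\sqrt Z}-\mathbb EX\right|\le\sqrt2\,|X-\mathbb EX|+|Z-1|.$$
By Lemma 8.5, the left side has $L_2$ norm at most $(2+\sqrt3)/\sqrt R$.

Each level has $Q_u$-mass at most $3w\le R^{-2}$, so the disallowed records have total mass at most $q/R^2$. Hence $\mathbb EX$ is within $q/R^2$ of $\sum_ac_a\sqrt{Q'(a)}$. Adding the two errors proves (5).

Both $A\phi$ and $V\tilde v$ have squared norm $2$. By (5), their inner product $\langle\phi,A^*V\tilde v\rangle$ is within $\sqrt2\delta$ of $2$. Thus $\|A\phi-V\tilde v\|^2\le2\sqrt2\delta$. Finally,
$$C_uV-V\tilde C_u=(V\tilde v-A\phi)\tilde v^*-A(A^*V-\phi\tilde v^*),$$
which has norm $O(\sqrt\delta)=O(R^{-1/4})$. ∎

*Proof of Lemma 8.3.* The isometry $V$ maps the simulator's initial state to that of the purified oracle, and it commutes with the algorithm's own operations. Each query adds at most one record. Queries are block diagonal in the address, so Lemma 8.6 also applies to superpositions of addresses.

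Summing over the queries, the purified oracle's final state is within $O(qR^{-1/4})$ of the image under $V$ of the simulator's final state. Together with Lemma 8.4, this bounds the difference in acceptance probabilities by $O(qR^{-1/8})=o(1)$.

It remains to implement the simulator using $Y(k,z)$. If $|S|$ lies beyond all cells, every level is light and no information is needed. Otherwise, let $|S|$ lie in cell $(b,j)$. By Observation 8.1, all earlier blocks are light and all later blocks are dominant. Consider the symbol at $(b,j)$.

- If it is "$<$" or "$>$", it tells us whether block $b$ is entirely dominant or entirely light. This determines $Q_u$. The short rule then needs only the order of the levels.
- Otherwise it reveals both $k_b=j$ and $z_b$. This determines $Q_u$ and all heights in block $b$. Together with the address at which a record is stored, it also determines both weights of any named atom in that block. These are the only weights that the short rule can need.

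Thus $\tilde C_u\tilde U_u\tilde C_u$ depends on $(k,z)$ only through this one symbol. The simulator queries the symbol, applies the corresponding unitary, and uncomputes the symbol with a second query. ∎

### 8.4 The search problem

**Lemma 8.7.** *Let $0\le a<m$. Given $Y(k,z)$, distinguishing $|z|=a$ from $|z|=a+1$ with probability at least $0.6$ takes $\Omega\big(\sqrt{(a+1)(m-a)}\,\log L\big)$ quantum queries.*

*Proof.* Index the rows of $\Gamma$ by the pairs $(k,z)$ with $|z|=a$, and the columns by the pairs $(k',z')$ with $|z'|=a+1$. Suppose that $z'$ is obtained by changing $z_b$ from $0$ to $1$, and that $k,k'$ agree outside $b$. Then the entry is $1/(|k_b-k_b'|+1)$. All other entries are zero.

Every row sum is at least $(m-a)\ln L$, and every column sum is at least $(a+1)\ln L$. Testing against the two uniform unit vectors gives
$$\|\Gamma\|\ge\sqrt{(a+1)(m-a)}\,\ln L.$$

A nonzero entry survives in $\Gamma_{(b,j)}$ only if its changed block is $b$ and $j$ lies between $k_b$ and $k_b'$, inclusive. So $\Gamma_{(b,j)}$ is a direct sum of $L\times L$ matrices. Each is entrywise at most the sum of two submatrices of the Hilbert matrix $(1/(i+i'+1))_{i,i'\ge0}$, one for $k_b\le j\le k_b'$ and one for $k_b'\le j\le k_b$. The Hilbert matrix has norm $\pi$, so $\|\Gamma_{(b,j)}\|\le2\pi$. Apply Lemma 3.5. ∎

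*Proof of the lower bounds in Theorems 1.1–1.3.* We start with the $\Omega(1/\varepsilon)$ bound. Let $\mu$ be uniform on $\{1,2\}$. Let $\tau$ be either $\mu$ or $(\frac12+\varepsilon',\frac12-\varepsilon')$, for a rational $\varepsilon'\in(\varepsilon,2\varepsilon]$. Use one hidden string for all rows of $O_\tau$ whose set contains both elements, and constants for the other rows.

A tester then distinguishes strings of relative weight $\frac12$ from strings of relative weight $\frac12+\varepsilon'$. This takes $\Omega(1/\varepsilon)$ queries [NW99], which completes Theorem 1.2. It also completes Theorem 1.1 when $N$ is bounded or $\varepsilon<(\log N)^{-1/60}$, since then $\log\log N/\sqrt\varepsilon=O(1/\varepsilon)$.

Now let $N$ be large and $\varepsilon\ge(\log N)^{-1/60}$. We may assume that the algorithm makes $q\le(\log N)^{1/50}$ queries, as otherwise both remaining bounds already hold.

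For equivalence testing, take $m=\lfloor1/(7\varepsilon)\rfloor$. By Lemma 8.2, $z=0$ gives equal distributions, and $|z|=1$ gives distance greater than $\varepsilon$ with probability $1-o(1)$. Lemma 8.3 turns the tester into a $2q$-query algorithm that distinguishes these cases with probability $2/3-o(1)$. Lemma 8.7 with $a=0$ gives
$$q=\Omega(\sqrt m\log L)=\Omega(\log\log N/\sqrt\varepsilon).$$

For distance estimation, take $m=\lfloor1/(13\varepsilon)\rfloor$ and $a=\lfloor m/2\rfloor$. By Lemma 8.2, the distances for $|z|=a$ and $|z|=a+1$ lie, with probability $1-o(1)$, in two intervals more than $2\varepsilon$ apart. Lemmas 8.3 and 8.7 give
$$q=\Omega(m\log L)=\Omega(\log\log N/\varepsilon).\quad∎$$
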